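# The sharp perturbation theorem for Fourier interpolation on the real line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radchenko and Viazovska recover an even Schwartz function from the values of $f$ and $\hat f$ at the points $\sqrt n$. We determine how fast $\varepsilon_n$ must decay for this to survive at the points $\sqrt{n+\varepsilon_n}$. Interpolation persists when $|\varepsilon_n|\le\delta n^{-1/2}$; the best previous exponent was $5/4$. For every slower rate, even uniqueness can fail. In particular, the analogue of Kadec's theorem is false in the Schwartz class. We prove that it is true for functions that decay exponentially together with their Fourier transforms.

## 1. Introduction

Put $\hat f(\xi)=\int f(t)e^{-2\pi it\xi}dt$, and let $\mathcal S_e$ be the space of even Schwartz functions. Let $\mathfrak s$ be the space of rapidly decreasing pairs $\mathbf c=((c_n)_{n\ge0},(d_n)_{n\ge1})$. Its dual $\mathfrak s'$ consists of the pairs of polynomial growth.

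A *perturbation* $\varepsilon$ is a pair of real sequences $(\varepsilon_n),(\varepsilon_n')$ bounded by $1/4$, with $\varepsilon_0=0$. Its sampling map is
$$\Psi_\varepsilon f=\Big(\big(f(\sqrt{n+\varepsilon_n})\big)_{n\ge0},\ \big(\hat f(\sqrt{n+\varepsilon'_n})\big)_{n\ge1}\Big).$$

Radchenko and Viazovska [RV, Theorem 2] proved that $f\mapsto(f(\sqrt n),\hat f(\sqrt n))_{n\ge0}$ maps $\mathcal S_e$ bijectively onto the rapidly decreasing sequences that satisfy the Poisson summation relation. That relation only determines $\hat f(0)$. By the open mapping theorem:

**Theorem RV.** *$\Psi_0:\mathcal S_e\to\mathfrak s$ is an isomorphism of Fréchet spaces.*

For Shannon's sampling formula, Kadec's theorem allows all perturbations with $\sup|\varepsilon_n|<1/4$. We study the corresponding problem here.

**Problem.** How large may $\varepsilon$ be if $\Psi_\varepsilon f$ is to determine $f$? Is uniform smallness enough, as in the maximal perturbation conjecture of Ramos and Sousa [RS]?

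### Previous results

- Ramos and Sousa [RS], answering a question of Cohn and Radchenko, proved interpolation for $|\varepsilon_n|\le\delta n^{-5/4}$, up to logarithmic factors.
- Cassese and Ramos [CR] obtained a Schwartz basis when $|\varepsilon_n|\le\delta n^{-\alpha}$ with $\alpha>5/4$.
- The criteria of Kulikov, Nazarov and Sodin [KNS] and of Lysen [L] require gaps that are eventually all on one side of the critical size. They do not cover general perturbations.
- The unperturbed basis is not a Riesz basis in the Hilbert space of [KNS], as shown in [BBRSS]. This blocks the classical perturbation argument.
- Bondarenko and Seip [BS] showed that uniqueness at the exact nodes fails for certain rough functions, which are not Schwartz.

I know of no earlier improvement of the exponent $5/4$, and of no earlier Schwartz counterexample for small perturbations.

### New results

Let $h_n$ be the normalized Hermite functions, scaled so that $h_0$ is a multiple of $e^{-\pi t^2}$.

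**Theorem 1.** *There is $\delta>0$ with the following property. If $|\varepsilon_n|,|\varepsilon'_n|\le\delta n^{-1/2}$ for $n\ge1$, then there are functions $c_n,d_n$ such that for every $f\in\mathcal S_e$,*
$$f(t)=\sum_{n\ge0}c_n(t)f(\sqrt{n+\varepsilon_n})+\sum_{n\ge1}d_n(t)\hat f(\sqrt{n+\varepsilon'_n}),\tag{1}$$
*with absolute and uniform convergence. Moreover,*
$$\sum_n(1+n)^2|\langle f,h_{2n}\rangle|^2\lesssim\sum_{n\ge0}(1+n)^{5/2}|f(\sqrt{n+\varepsilon_n})|^2+\sum_{n\ge1}n^{5/2}|\hat f(\sqrt{n+\varepsilon'_n})|^2.\tag{2}$$
*If also $\varepsilon_n,\varepsilon_n'=o(n^{-1/2})$, then $\Psi_\varepsilon:\mathcal S_e\to\mathfrak s$ is an isomorphism.*

**Theorem 2.** *Let $\kappa_n>0$ satisfy $\sqrt n\,\kappa_n\to\infty$. Then there are real $\varepsilon_n$, with $\varepsilon_0=0$ and $|\varepsilon_n|\le\min(\kappa_n,1/4)$ for $n\ge1$, and a real nonzero $f\in\mathcal S_e$ such that*
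$$f(\sqrt{n+\varepsilon_n})=\hat f(\sqrt{n+\varepsilon_n})=0\qquad(n\ge0).$$

Thus all sufficiently small perturbations of order $n^{-\alpha}$ preserve uniqueness **if and only if $\alpha\ge1/2$**. The maximal perturbation conjecture is therefore false. It becomes true under exponential decay.

**Theorem 3.** *For each $a>0$ there is $\delta(a)>0$ with the following property. If $|\varepsilon_n|,|\varepsilon_n'|\le\delta(a)$ for all $n$, then a formula (1) holds, with absolute convergence, for all even continuous $f$ with $|f(t)|+|\hat f(t)|=O(e^{-a|t|})$.*

We do not determine the best constants $\delta$ and $\delta(a)$.

### Method

Theorems 1 and 3 rest on the idea of Hedenmalm and Montes-Rodríguez [HM]. They turn two periodicity conditions, linked by $x\mapsto-1/x$, into an equation for the transfer operator of the Gauss-type map $-1/x \bmod 2$. They run this equation on distributions, where the operator is not a contraction. Its iterates are controlled by the infinite invariant density $(1-x^2)^{-1}$ and by cancellation at the neutral fixed point.

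We carry out this scheme in weighted Bergman norms. The neutral fixed point costs exactly a factor $\sqrt n$. A link between the Hedenmalm–Montes-Rodríguez theory and Fourier interpolation was found in [BHMRV], and pointwise bounds obtained by iterating the functional equation appear in [RV, BRS]. The final Neumann series and Fredholm steps follow [RS] and [CR].

Theorem 2 shows that this loss is real. Its construction is modelled on the Wigner–von Neumann embedded eigenvalue, and the threshold parallels that of Naboko and Simon for Schrödinger operators [S].

## 2. Passage to the upper half-plane

Write $\tau=x+iy\in\mathbb H$ and $d\mu=y^{-2}dx\,dy$. For holomorphic $F$ put
$$SF(\tau)=(\tau/i)^{-1/2}F(-1/\tau),\qquad[F](\tau)=y^{1/4}|F(\tau)|.$$
Then $S^2=I$ and $[SF](\tau)=[F](-1/\tau)$.

Let $g_\tau(t)=e^{i\pi\tau t^2}$, so that $\hat g_\tau=(\tau/i)^{-1/2}g_{-1/\tau}$. For $\nu\in\mathcal S_e'$ set $F_\nu(\tau)=\nu(g_\tau)$. For $\mathbf c\in\mathfrak s'$ set
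$$\mathcal E_\varepsilon\mathbf c=\langle\mathbf c,\Psi_\varepsilon g_\tau\rangle=\sum c_ne^{i\pi(n+\varepsilon_n)\tau}+S\sum d_ne^{i\pi(n+\varepsilon_n')\tau}.$$
In particular $\mathcal E_0\mathbf c=A+SB$, where $A=\sum c_ne^{i\pi n\tau}$ and $B=\sum d_ne^{i\pi n\tau}$ are $2$-periodic.

For $s\ge2$ and $b\ge0$ let $V(y)=y^se^{-b/y}$, and define
$$\|F\|_{s,b}^2=\int_{\mathbb H}[F]^2\,V\Big(\frac y{\max(1,|\tau|^2)}\Big)d\mu,$$
$$\|\mathbf c\|_{s,b}^2=\sum m_n(|c_n|^2+|d_n|^2),\qquad m_n=\int_0^1e^{-2\pi ny}y^{-3/2}V(y)\,dy.$$
Call the resulting sequence space $\ell_{s,b}$. The operator $S$ is an isometry for the first norm. With $\Pi=\{-1<x\le1,\ 0<y<1\}$, Parseval's identity gives
$$2\|\mathbf c\|_{s,b}^2=\int_\Pi([A]^2+[B]^2)V\,d\mu.\tag{3}$$
We also have
$$m_n\asymp(1+n)^{1/2-s}\quad(b=0),\qquad m_n\gtrsim e^{-14\sqrt{bn}}\quad(0<b\le\tfrac1{100}).\tag{4}$$
For the second bound, integrate over $\sqrt{b/n}\le y\le2\sqrt{b/n}$. Constants in Sections 2–4 may depend on $s$ and $b$.

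Put $\tau=i(1+z)/(1-z)$ with $|z|<1$. The Laguerre generating function gives
$$(1-z)^{-1/2}F_\nu(\tau)=\sum_n\nu\big(L_n^{(-1/2)}(2\pi t^2)e^{-\pi t^2}\big)z^n.$$
The $n$th test function here is a multiple of $h_{2n}$, with squared norm $\asymp(1+n)^{-1/2}$. Also $y=(1-|z|^2)/|1-z|^2$ and $y/\max(1,|\tau|^2)\asymp1-|z|^2$. Integration in polar coordinates yields
$$\|F_\nu\|_{s,0}^2\asymp\sum_n(1+n)^{-s}|\nu(h_{2n})|^2.\tag{5}$$

In particular, $F_\nu$ determines $\nu$. By Theorem RV, each $F_\nu$ equals $\mathcal E_0\mathbf c$ for a unique $\mathbf c\in\mathfrak s'$. We can therefore define $K:\mathfrak s'\to\mathfrak s'$ by
$$\mathcal E_\varepsilon=\mathcal E_0(I+K).\tag{6}$$

**Lemma 4.** *For $\mathbf c\in\mathfrak s'$ we have $\|(\mathcal E_\varepsilon-\mathcal E_0)\mathbf c\|_{s,b}\lesssim\|(\varepsilon_nc_n,\varepsilon_n'd_n)\|_{s,b}$, uniformly in $\varepsilon$.*

*Proof.* Since $S$ is an isometry, we may assume that all $d_n$ vanish. The function to be estimated is
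$$i\pi\tau\int_0^1\sum_{n\ge1}\varepsilon_nc_ne^{i\pi(n+t\varepsilon_n)\tau}dt.$$
As $s\ge2$, we have $|\tau|^2V(y/\max(1,|\tau|^2))\lesssim V(y)/(1+x^2)$. The numbers $n+t\varepsilon_n$ are $\frac12$-separated. So the standard upper bound for nonharmonic Fourier series gives $\int_J|\sum a_ne^{i\pi(n+t\varepsilon_n)x}|^2dx\lesssim\sum|a_n|^2$ on every unit interval $J$. The squared norm is therefore
$$\lesssim\sum_{n\ge1}|\varepsilon_nc_n|^2\int_0^\infty e^{-2\pi(n-1/4)y}y^{-3/2}V(y)\,dy.$$
The range $y<1$ contributes $O(m_n)$ to this integral. The range $y>1$ contributes $O(e^{-2\pi n})=O(m_n)$. ∎

The main estimate is the following.

**Proposition 5.** *The following bounds hold uniformly for $\mathbf c\in\mathfrak s'$.*

(a) *For every $s\ge2$, $\ \|\mathbf c\|_{s+1,0}\lesssim\|\mathcal E_0\mathbf c\|_{s,0}$.*

(b) *For $0<b\le1/100$ and $s=s(b)$ large enough, $\ \|\mathbf c\|_{s,b}\lesssim\|\mathcal E_0\mathbf c\|_{s,b}$.*

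## 3. Proof of Proposition 5

Let $F=A+SB$. Fix a sign and put $U=A\pm B$ and $G=F\pm SF$. Then
$$U(\tau+2)=U(\tau),\qquad U\pm SU=G,\qquad\|G\|_{s,b}\le2\|F\|_{s,b}.$$
By (3), it suffices to estimate $U$ on $\Pi$ for both signs.

### 3.1 The Gauss map

Let $\Omega=\{\tau\in\mathbb H:|\tau|<1\}$. For $\tau\in\Omega$, let $\gamma\tau$ be $-1/\tau$ reduced modulo $2$ to the strip $-1<x\le1$. Then
$$y<\operatorname{Im}\gamma\tau=y/|\tau|^2\le1/y.$$
Given $y_0\in(0,1)$, put $\Pi_0=\Pi\cap\{y<y_0\}$ and $M=\sup_{y\ge y_0}(|A|+|B|)$. The functional equation gives
$$[U]\le([U]1_{\Pi_0})\circ\gamma+[G]+My^{-1/4}\qquad\text{on }\Omega.\tag{7}$$

For nonnegative $\phi$ and $\omega$, a change of variables gives
$$\int_\Omega(\phi\circ\gamma)\,\omega\,d\mu=\int_{-1<x\le1}\phi\,\mathcal T\omega\,d\mu,\qquad\mathcal T\omega(\tau)=\sum_{j:\,|\tau+2j|>1}\omega\Big(\frac{-1}{\tau+2j}\Big).\tag{8}$$
The invariant density on the interval produces a subinvariant weight for this transfer operator. Indeed, for $\omega=y/(1-|\tau|^2)$ and $\tau\in\Omega$, telescoping gives
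$$\mathcal T\omega=\sum_{j\ne0}\frac y{|\tau+2j|^2-1}\le\sum_{j\ne0}\frac y{(x+2j)^2-1}=\frac y{1-x^2}\le\omega.\tag{9}$$

### 3.2 Cancellation at the neutral fixed point

Use the coordinate $w=X+iY=1/(1-\tau)$, in which $y=Y/|w|^2$. Put
$$u(w)=w^{-1/2}U(1-1/w),\qquad g(w)=w^{-1/2}G(1-1/w).$$
Then $[U]=Y^{1/4}|u|$ and $[G]=Y^{1/4}|g|$. Since $-1/\tau+2=1-1/(w-1)$, the functional equation becomes
$$u(w)\pm e^{i\pi/4}u(w-1)=g(w).\tag{10}$$
Write $\pm e^{i\pi/4}=-e^{-2\pi i\alpha}$, where $\alpha=3/8$ for the upper sign and $\alpha=7/8$ for the lower sign.

**Lemma 6.** *For $0<T\le Y-1$,*
$$|u(w)|\lesssim\int_T^\infty|g(X+\tfrac12+it)|e^{-\pi|t-Y|/4}dt+e^{-\pi(Y-T)/4}\int_{-1/2}^{1/2}|u(X+t+iT)|\,dt.$$

*Proof.* Let $k(z)=e^{2\pi i\alpha z}/(e^{2\pi iz}-1)$. Integrate $u(w+z)k(z)$ around the half-strip $|\operatorname{Re}z|<\frac12$, $\operatorname{Im}z>T-Y$. On its boundary, and at infinity within it, $|k(z)|\lesssim e^{-\pi|\operatorname{Im}z|/4}$. The function $u$ grows polynomially there because $\mathbf c\in\mathfrak s'$. By the residue theorem the integral equals $u(w)$.

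Since $k(z-1)=e^{-2\pi i\alpha}k(z)$, equation (10) combines the two vertical sides into the integral of $g(w+z)k(z)$ over the right side. The bottom side gives the second term. ∎

### 3.3 Proof of (a)

Take $y_0=1/12$. Let $\mathcal O$ be the union of the two discs $\{y>3|\tau\mp1|^2\}$. It is invariant under $\tau\mapsto-1/\tau$. Split $\Pi_0$ into $O=\Pi_0\cap\mathcal O$ and $E=\Pi_0\setminus\mathcal O$.

On $E$ we have $(1-|x|)^2\ge y/3-y^2\ge y/4$, and hence
$$1-|\tau|^2\ge\sqrt y/3.\tag{11}$$

We first prove a Hardy inequality. Suppose $v\ge0$ vanishes off $E$, is bounded on each set $\{y>\eta\}$, and satisfies $v\le|\tau|^2\,v\circ\gamma+\psi$ on $E$, where $\psi\ge0$. We claim that
$$\int_Ev^2y\,d\mu\le2\int_E\psi^2\frac y{(1-|\tau|^2)^2}\,d\mu.\tag{12}$$
Since $\gamma$ increases $y$, the hypothesis also holds for $v1_{y>\eta}$. By monotone convergence we may thus assume $\int v^2\omega\,d\mu<\infty$.

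With $r=|\tau|^2$, convexity gives $v^2\le r(v\circ\gamma)^2+\psi^2/(1-r)$. As $r(2-r)\le1$, it follows that
$$(2-r)v^2\le(v\circ\gamma)^2+2\psi^2/(1-r).$$
Integrate over $E$ against $\omega\,d\mu$, apply (8) and (9), and subtract $\int v^2\omega\,d\mu$. This proves (12).

Now write $I(Q)=\int_Q[U]^2y^{s+1}d\mu$ and $N=\|G\|_{s,0}^2+M^2$. By (7) and $s\ge2$, the function $v=y^{s/2}[U]1_E$ satisfies the hypothesis of (12) with $\psi=\psi_1+\psi_2$, where
$$\psi_1=y^{s/2}([G]+My^{-1/4}),\qquad\psi_2=y^{s/2}\,([U]1_O)\circ\gamma.$$
By (11), $\psi_1$ contributes $O(N)$ to (12).

*Step 1: a collar around the cusp.* Let $Z$ be the union of the images of $\mathcal O$ under the group $\Gamma_\theta$ generated by $\tau+2$ and $-1/\tau$. If $\tau\notin Z$, then $\gamma\tau\notin Z$. So (12) applies to $v1_{E\setminus Z}$ with $\psi_1$ alone, and $I(\Pi_0\setminus Z)\lesssim N$.

The images of $\{Y>1\}$ under $SL_2(\mathbb Z)$ are the Ford discs, which are equal or disjoint. Hence the collar $\{1<Y<2\}$ misses $Z$. Using periodicity, and the bound $M$ where $y\ge y_0$, we obtain $I(\{1<Y<2\})\lesssim N$.

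*Step 2: the cusp.* In the coordinate $w$,
$$[U]^2y^{s+1}d\mu=|u|^2W\,dX\,dY,\qquad W=Y^{-3/2}(Y/|w|^2)^{s+1}.$$
For points of height at least $1$ we have $W(w)\lesssim(1+|w-w'|)^CW(w')$. Average Lemma 6 over $T\in[1,2]$, square, apply Cauchy–Schwarz, and integrate against $W$ over $Y>3$. The exponential kernels absorb the ratio of the weights, so
$$\int_{Y>3}|u|^2W\lesssim\int_{Y>1}|g|^2W+\int_{1<Y<2}|u|^2W\lesssim N.$$
For the term with $g$ we used that $\{Y>1\}$ is bounded in the $\tau$-plane. By periodicity, $I(O)\lesssim N$.

*Step 3: the remaining region.* Suppose $\tau\in E$ and $\gamma\tau\in O$. Then $-1/\tau$ lies in a disc of radius $1/6$ tangent to $\mathbb R$ at an odd integer. This integer is not $\pm1$, because $\tau\notin\mathcal O$. Thus $|\tau|\le1/2$.

By (8), the contribution of $\psi_2$ to (12) is therefore at most a constant times
$$\int_O[U]^2y^{s+1}\sum_{|\tau+2j|>1}|\tau+2j|^{-2s-2}\,d\mu\lesssim I(O).$$
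So $I(E)\lesssim N$, and altogether $I(\Pi)\lesssim N$.

It remains to bound $M$. Write $F=F_\nu$. Each coefficient $c_n$ or $d_n$ is the value of $\nu$ on the image of a unit vector under $\Psi_0^{-1}$. The continuity of $\Psi_0^{-1}$ and (5) give $|c_n|+|d_n|\lesssim(1+n)^C\|F\|_{s,0}$. Hence $M\lesssim\|F\|_{s,0}$. ∎

### 3.4 Proof of (b)

Choose $s\ge2$ with $q^2:=e^{-b}\zeta(2s)<1$. Now write $I(Q)=\int_Q[U]^2V\,d\mu$. Note that $I(\Pi)<\infty$ because $\mathbf c\in\mathfrak s'$.

Let $y_0\le1/100$ be chosen below. Split $\Pi_0$ into $\Delta=\Pi_0\cap\{1-|x|\le2y\}$ and $E=\Pi_0\setminus\Delta$.

On $E$ we have $1-|\tau|^2\ge y$, and so $V(y)\le e^{-b}|\tau|^{2s}V(\operatorname{Im}\gamma\tau)$. The function $\mathcal T(|\tau|^{2s})$ is at most $\zeta(2s)$ on $E$ and at most $3$ on $\Delta$. By (7), (8) and Minkowski's inequality,
$$I(E)^{1/2}\le qI(E)^{1/2}+\sqrt3\,I(\Delta)^{1/2}+\|G\|_{s,b}+CM.$$
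Therefore, with a constant independent of $y_0$,
$$I(\Pi)\lesssim I(\Delta)+\|G\|_{s,b}^2+M^2.\tag{13}$$

Modulo $2$, the set $\Delta$ lies in $\{|X|\le2Y,\ Y\ge1/(5y_0)\}$. For $w$ in this set, average Lemma 6 over $T\in[Y/2,Y/2+1]$. All points $w'$ that occur lie in the convex set $\Delta'=\{|X|\le5Y,\ Y\ge10\}$.

On $\Delta'$ the gradient of $|w|^2/Y$ has norm at most $26$. Since $26b<\pi/8$, the weight $W=Y^{-3/2}V(Y/|w|^2)$ satisfies $W(w)\lesssim e^{\pi|w-w'|/8}W(w')$ there. In the second term of Lemma 6, each $w'$ occurs only for a set of $w$ of bounded area. Squaring and integrating as in Step 2 gives
$$I(\Delta)\lesssim\int_{\Delta'}[G]^2V\,d\mu+e^{-1/(10y_0)}I(\Delta').$$

On $\Delta'$ we have $|x-1|\le5y\le1/2$, so $|\tau|^2=1+O(y)$. Thus the first term is $O(\|G\|^2_{s,b})$, and $I(\Delta')\le I(\Pi)$ by periodicity. Fix $y_0$ so small that the last term can be absorbed in (13). Summing over both signs, we get
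$$\|\mathbf c\|_{s,b}\lesssim\|\mathcal E_0\mathbf c\|_{s,b}+M.\tag{14}$$

We remove $M$ by compactness. If (b) fails, there are $\mathbf c^k\in\mathfrak s'$ of norm $1$ with $\|\mathcal E_0\mathbf c^k\|_{s,b}\to0$. Pass to a coordinatewise limit $\mathbf c\in\ell_{s,b}$. By (4), the associated periodic functions converge uniformly on each half-plane $y\ge\eta>0$. The limit satisfies $A+SB=0$, and $\mathbf c\ne0$ by (14).

For this limit, $U=A\pm B$ satisfies (10) with $g=0$. Hence $u(w)=\sum_{k\in\mathbb Z}u_ke^{2\pi i(k-\alpha)w}$. By (4) and Cauchy–Schwarz, $|U|\lesssim y^{-1/2}e^{8b/y}$ for $y\le1$. So $u=O(e^{Y/10})$ for $|X|\le\frac12$ and $Y\ge1$. This forces $u_k=0$ for $k\le0$, and $u$ decays exponentially.

Consequently the $\Gamma_\theta$-invariant function $[U]$ is $O(1+y^{1/4})$ on the fundamental domain $\{|x|\le1,\ |\tau|\ge1\}$. Every $SL_2(\mathbb Z)$-image of $\tau$ has height at most $\max(y,1/y)$. It follows that $|U|\lesssim y^{-1/2}$ for $y\le1$, so $\mathbf c\in\mathfrak s'$. This contradicts the injectivity of $\mathcal E_0$ on $\mathfrak s'$. ∎

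## 4. The interpolation theorems

**Proof of Theorem 1.** Proposition 5(a), Lemma 4 and (4) give, for every $s\ge2$,
$$\|K\mathbf c\|_{s+1,0}\lesssim\|(\varepsilon_nc_n,\varepsilon_n'd_n)\|_{s,0}\asymp\|(\sqrt n\,\varepsilon_nc_n,\sqrt n\,\varepsilon_n'd_n)\|_{s+1,0}.\tag{15}$$
Choose $\delta$ so that $\|K\|\le1/2$ on $\ell_{3,0}$.

Let $\nu\in\mathcal S_e'$ satisfy $\|F_\nu\|_{2,0}<\infty$. Write $F_\nu=\mathcal E_0\mathbf c^0$, so that $\mathbf c^0\in\ell_{3,0}$ by Proposition 5(a). Set $\mathbf c=(I+K)^{-1}\mathbf c^0$. By (6),
$$\nu(f)=\langle\mathbf c,\Psi_\varepsilon f\rangle\quad(f\in\mathcal S_e),\qquad\|\mathbf c\|_{3,0}\lesssim\|F_\nu\|_{2,0}.$$
Together with (5), this gives (2) by duality. The Hermite functions are uniformly bounded, so by (5) all point evaluations satisfy $\|F_\nu\|_{2,0}\lesssim1$. This gives (1), with absolute and uniform convergence.

Suppose also that $\varepsilon_n,\varepsilon_n'=o(n^{-1/2})$. By (15), $K$ is compact on every $\ell_{s+1,0}$. So $I+K$ is Fredholm of index zero there. Its range contains the dense subspace $\ell_{3,0}$, so it is invertible. Its transpose is then invertible on each dual space, and hence on their intersection $\mathfrak s$. Finally, $\Psi_\varepsilon=(I+K)^t\Psi_0$. ∎

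**Proof of Theorem 3.** Choose $0<b\le1/100$ with $7\sqrt b<a$, and take $s=s(b)$. By Proposition 5(b) and Lemma 4, $K$ extends to $\ell_{s,b}$ with norm at most $1/2$ if $\delta(a)$ is small. Identity (6) extends as well, because $\mathbf c\mapsto\mathcal E_\varepsilon\mathbf c(\tau)$ is continuous on $\ell_{s,b}$ by (4).

Fix $t_0\in\mathbb R$. As above, we obtain $\mathbf c\in\ell_{s,b}$ such that
$$\Lambda(f)=f(t_0)-\langle\mathbf c,\Psi_\varepsilon f\rangle$$
vanishes on every $g_\tau$. By (4), $|c_n|+|d_n|\lesssim e^{7\sqrt{bn}}$. So the series in $\Lambda(f)$ has a summable majorant proportional to $\|f\|_*=\sup_t e^{a|t|}(|f(t)|+|\hat f(t)|)$.

Differentiation in $\tau$ gives $\Lambda(t^{2k}g_\tau)=0$ for all $k\ge0$. Hence the entire function $z\mapsto\Lambda(g_\tau\cosh(z\,\cdot))$ vanishes identically.

Let $f$ be even and continuous with $\|f\|_*<\infty$. For $0<\eta\le1$ put
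$$f_\eta(t)=\eta^{-1/2}\int f(v)e^{-\pi\eta t^2-\pi(t-v)^2/\eta}dv.$$
Since $f$ is even, we may replace the kernel by its even part in $t$. That part is a multiple of some $g_\tau\cosh(z\,\cdot)$, and its norm $\|\cdot\|_*$ is bounded in $v$. By Fubini's theorem, $\Lambda(f_\eta)=0$.

As $\eta\to0$, we have $f_\eta\to f$ and $\hat f_\eta\to\hat f$ pointwise, with $\|f_\eta\|_*\lesssim\|f\|_*$. Dominated convergence gives $\Lambda(f)=0$. ∎

## 5. Proof of Theorem 2

This section is independent of Sections 2–4, and $x$ now denotes the real variable.

### 5.1 A family of Fourier eigenfunctions

Let $D=(2\pi i)^{-1}d/dx$ and $\chi(\xi)=\frac\pi2(\xi^2-\frac14)$. By Fresnel's integral, for Schwartz $h$ the Fourier transform of $e^{i\pi x^2}h$ is $e^{-i\pi x^2}e^{-2i\chi(D)}h$. So for even $h$ the Fourier transform exchanges the two functions $e^{\pm i\pi x^2}e^{\pm i\chi(D)}h$. It follows that
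$$f=\sin(\pi x^2)\,\cos\chi(D)h+\cos(\pi x^2)\,\sin\chi(D)h\tag{16}$$
satisfies $\hat f=-f$. It is real if $h$ is real.

The multiplier $\sin\chi$ vanishes at $m/2$ for $m\in\{\pm1,\pm3\}$. We will concentrate $h$ near these frequencies, which makes the second term of (16) small. The difficulty is to control that term near the zeros of the amplitude $\cos\chi(D)h$.

By Hermite interpolation in $\xi^2$, fix a function $w(\xi)$, equal to a real even polynomial times $e^{-\pi\xi^2}$, whose derivatives of order at most $5$ agree with those of $1/\cos\chi$ at the four points $m/2$. We will take $h=w(D)R$ for a suitable real $R\in\mathcal S_e$.

### 5.2 A slowly varying scale

Let $\eta>0$ be small, and put
$$\lambda(x)=\sum_{k\ge1}(x^2+R_k^2)^{-1/2}.$$
Choose $R_k$ so large that the $k$th term is at most $2^{-k}\eta(1+|x|)^{-1/2}$ everywhere, and at most $2^{-k}\eta\kappa_n$ at $x=\sqrt n$ for every $n\ge1$. This is possible because $\sqrt n\,\kappa_n\to\infty$.

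The function $\lambda$ is positive, even, and decreasing on $[0,\infty)$. It satisfies
$$\lambda\le\eta(1+|x|)^{-1/2},\qquad\lambda(\sqrt n)\le\eta\kappa_n,\qquad\lim_{x\to\infty}x\lambda(x)=\infty,\qquad|\lambda^{(j)}|\le C_j\lambda^{j+1}.$$
The last bound holds for each summand, with $C_1=1$, and hence for the sum. In particular $1/\lambda$ is $1$-Lipschitz, which gives $\lambda(x')\le(1+|x-x'|)\lambda(x)$.

Below, all implied constants are independent of $\eta$ and of a parameter $p\in[0,1]$. Let $\Sigma^k$ be the class of smooth functions $a$ with $|a^{(j)}|\lesssim_j\lambda^{k+j}$ for all $j\ge0$. Then $\Sigma^k\Sigma^l\subset\Sigma^{k+l}$, and differentiation maps $\Sigma^k$ into $\Sigma^{k+1}$.

### 5.3 The amplitude

Set
$$\psi(x)=\int_0^x\lambda,\qquad\theta=\pi x+\psi,\qquad\beta=\tfrac18\tanh\psi-p\,\psi e^{-16\psi^2}.$$
The functions $\beta$ and $\tanh\psi$ are odd and belong to $\Sigma^0$, and $|\beta|\le1/4$. Define
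$$\rho(x,\vartheta)=\cos\vartheta-\beta(x)(\sin\vartheta+\sin3\vartheta)=\cos\vartheta\,(1-2\beta\sin2\vartheta)=\sum_{m=\pm1,\pm3}r_m(x)e^{im\vartheta}.$$
For a real odd $\sigma\in\Sigma^1$, to be chosen, put
$$\varphi(x)=\exp\Big(-\int_0^x\sigma\Big),\qquad R(x)=\varphi(x)\rho(x,\theta(x)).$$
Then $R$ is real and even, and $|\sigma|\le1$ for small $\eta$. Let $L_m=d/dx+im\lambda-\sigma$, so that $L_m^jr_m\in\Sigma^j$.

For each of the multipliers $P=w\cos\chi$ and $P=w\sin\chi$, we claim that
$$\frac{P(D)R}\varphi=\sum_me^{im\theta}\sum_{j=0}^5\frac{P^{(j)}(m/2)}{j!\,(2\pi i)^j}L_m^jr_m+O(\lambda^6).\tag{17}$$
Indeed, $R=\sum e^{i\pi mx}a_m$, where $a_m^{(j)}=\varphi e^{im\psi}L_m^jr_m$. The operator $P(D)$ is convolution with a kernel $k$ of Gaussian decay. Expand $a_m(x-t)$ in $t$ to order $5$. The Taylor polynomial gives the main term. Since $\varphi(x-t)\le e^{|t|}\varphi(x)$, the remainder is at most a constant times
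$$\varphi(x)\lambda(x)^6\int|k(t)|\,|t|^6(1+|t|)^6e^{|t|}dt.$$
This proves (17).

By the choice of $w$, the two instances of (17) read
$$\frac{(w\cos\chi)(D)R}\varphi=\rho(x,\theta)+O(\lambda^6),\qquad\frac{(w\sin\chi)(D)R}\varphi=q(x,\theta)+O(\lambda^6),\tag{18}$$
where
$$q(x,\vartheta)=\sum_me^{im\vartheta}\sum_{j=1}^5\frac{(\tan\chi)^{(j)}(m/2)}{j!\,(2\pi i)^j}L_m^jr_m.$$
Pairing $m$ with $-m$ shows that $q$ is real and that $q(-x,-\vartheta)=q(x,\vartheta)$. Also $q(x,\vartheta+\pi)=-q(x,\vartheta)$. These symmetries hold for each $j$ separately.

Since $(\tan\chi)'(m/2)=\pi m/2$, the terms with $j=1$ sum to
$$-\tfrac14\,\partial_\vartheta(\partial_x+\lambda\partial_\vartheta-\sigma)\rho.\tag{19}$$

### 5.4 Choosing $\sigma$ and $p$

At $\vartheta=\pi/2$ we have $\rho_\vartheta=-1$, $\rho_{x\vartheta}=0$ and $\rho_{\vartheta\vartheta}=-8\beta$. Hence
$$q(x,\pi/2)=\tfrac14(8\beta\lambda-\sigma)+J[\sigma],$$
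where $J[\sigma]\in\Sigma^2$ collects the terms with $j\ge2$. By the symmetries above, $J[\sigma]$ is real and odd. Each of its terms contains at least two factors $L_m$. So for $\sigma,\tilde\sigma\in\Sigma^1$,
$$\sigma-\tilde\sigma\in\Sigma^k\quad\Longrightarrow\quad J[\sigma]-J[\tilde\sigma]\in\Sigma^{k+1}.$$

Define
$$\sigma_1=8\beta\lambda-4\lambda^4\tanh\psi,\qquad\sigma_{k+1}=\sigma_1+4J[\sigma_k].$$
By induction, $\sigma_{k+1}-\sigma_k\in\Sigma^{k+1}$. We take $\sigma=\sigma_5$. Then
$$q(x,\pi/2)=\lambda^4\tanh\psi+\tfrac14(\sigma_6-\sigma_5)=\lambda^4\tanh\psi+O(\lambda^6).\tag{20}$$

As $x\to\infty$ we have $\psi\to\infty$ and $8\beta\to1$. Thus $\sigma\ge\lambda/2$ for large $x$. Since $x\lambda\to\infty$, the function $\varphi$ decays faster than every power. Every derivative of $R$ is $O(\varphi)$, so $R\in\mathcal S_e$. Therefore (16), with $h=w(D)R$, defines a real $f\in\mathcal S_e$ with $\hat f=-f$.

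At $x=\vartheta=0$ we have $\sigma=0$, $\rho_{\vartheta\vartheta}=-1$ and $\rho_{x\vartheta}=-4(\frac18-p)\lambda(0)$. By (18) and (19),
$$f(0)=(\tfrac38-p)\lambda(0)+O(\lambda(0)^2).$$
The value $f(0)$ is continuous in $p$, by dominated convergence in the convolution integral. For small $\eta$ we can therefore fix $p\in[0,1]$ with $f(0)=0$.

### 5.5 Locating the zeros

The function $q(x,\vartheta)-q(x,\pi/2)\sin\vartheta$ vanishes wherever $\cos\vartheta=0$, and its $\vartheta$-derivative is $O(\lambda)$. It is therefore $O(\lambda|\cos\vartheta|)$.

Fix $n\ge1$ and put $\lambda_n=\lambda(\sqrt n)$. Let $x=\sqrt{n+e}$ with $|e|\le1/4$, so that $\lambda(x)\asymp\lambda_n$. By (16), (18) and (20), the function $H=(-1)^nf/\varphi$ satisfies
$$H=\cos\theta\,\big[(1-2\beta\sin2\theta)\sin\pi e+O(\lambda_n)\big]+\lambda^4\tanh\psi\,\sin\theta\,\cos\pi e+O(\lambda_n^6).$$
Choose an absolute constant $C_*\ge3$ such that, whenever $|e|\ge C_*\lambda_n$, the bracket has the sign of $e$ and modulus at least $\lambda_n$. Then take $\eta$ so small that $2C_*\eta\le1/4$ and the following two statements hold.

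1. *If $\cos\theta(x)=0$, then $H(x)$ has the sign of $\sin\theta(x)$.* Indeed, $\psi(x)\ge x\lambda(x)$. So the middle term has modulus $\gtrsim\lambda_n^5$ and dominates the error.

2. *If $|e|\ge C_*\lambda_n$ and $x$ has distance at least $\lambda_n/\sqrt n$ from the zeros of $\cos\theta$, then $H(x)$ has the sign of $e\cos\theta(x)$.* Indeed, $\theta'\ge\pi$. So the first term has modulus $\gtrsim\lambda_n^2/\sqrt n\ge\eta^{-2}\lambda_n^4$, while the other terms are $O(\lambda_n^4)$.

Let $x_j=\sqrt{n+jC_*\lambda_n}$ for $-2\le j\le2$. Consecutive points are at least $\lambda_n/\sqrt n$ apart, and $x_2-x_{-2}<1/3$. The zeros of $\cos\theta$ are more than $9/10$ apart.

If $\cos\theta$ has no zero in $[x_{-2},x_2]$, then statement 2 shows that $H(x_{-1})$ and $H(x_1)$ have opposite signs.

Otherwise, let $z$ be its unique zero there. Take $x=x_{-2}$ if $z\ge x_0$, and $x=x_2$ if $z<x_0$. In both cases statement 2 applies at $x$, and $e\cos\theta(x)$ has the sign of $-\sin\theta(z)$. By statement 1, $H(x)$ and $H(z)$ have opposite signs.

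So $f$ changes sign strictly on $[x_{-2},x_2]$. In particular $f\ne0$, and $f(\sqrt{n+\varepsilon_n})=0$ for some $\varepsilon_n$ with
$$|\varepsilon_n|\le2C_*\lambda_n\le\min(\kappa_n,1/4).$$
Since $f(0)=0$ and $\hat f=-f$, the theorem follows. ∎

## References

[BBRSS] D. Berghaus, A. Bondarenko, D. Radchenko, K. Seip, Q. Sun, *The basis functions of Fourier interpolation*, arXiv:2512.18677.

[BHMRV] A. Bakan, H. Hedenmalm, A. Montes-Rodríguez, D. Radchenko, M. Viazovska, *Fourier uniqueness in even dimensions*, Proc. Natl. Acad. Sci. USA 118 (2021), e2023227118.

[BRS] A. Bondarenko, D. Radchenko, K. Seip, *Fourier interpolation with zeros of zeta and L-functions*, Constr. Approx. 57 (2023), 405–461.

[BS] A. Bondarenko, K. Seip, *Fourier-invariant functions with dense zero sets*, arXiv:2608.13468.

[CR] G. Cassese, J. P. G. Ramos, *On the regularity of Fourier interpolation formulas*, arXiv:2503.15733.

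[HM] H. Hedenmalm, A. Montes-Rodríguez, *An extension of ergodic theory for Gauss-type maps*, arXiv:1512.03228.

[KNS] A. Kulikov, F. Nazarov, M. Sodin, *Fourier uniqueness and non-uniqueness pairs*, J. Math. Phys. Anal. Geom. 21 (2025), 84–130.

[L] T. K. Lysen, *Critical and asymmetric Fourier uniqueness pairs*, arXiv:2509.17600.

[RS] J. P. G. Ramos, M. Sousa, *Perturbed interpolation formulae and applications*, Anal. PDE 16 (2023), no. 10; arXiv:2005.10337.

[RV] D. Radchenko, M. Viazovska, *Fourier interpolation on the real line*, Publ. Math. IHÉS 129 (2019), 51–81.

[S] B. Simon, *Some Schrödinger operators with dense point spectrum*, Proc. Amer. Math. Soc. 125 (1997), 203–208.
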